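\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\hh}{\langle h\rangle}

\begin{document}

\title{A blow-up criterion for the Prandtl equation with non-monotonic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a continuation criterion of Beale--Kato--Majda type for the two-dimensional Prandtl equation without monotonicity. Suppose that the initial profile has a single hump and is of Gevrey class $s\in(1,2)$ in the tangential variable. Then the solution remains in that class as long as $\pa_xu$ and $v$ are bounded and, if the velocity changes sign, the wall shear stays away from zero. The data may be of any size. Thus the instability of G\'erard-Varet and Dormy, although it is present at all times, cannot destroy such a solution while these quantities remain under control.
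\end{abstract}

\maketitle

\section{Introduction}

We consider the Prandtl equation on $\T\times\R_+$ with a constant outer flow $U$:
\begin{equation}\label{P}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The pair $(u,v)$ is the velocity in the boundary layer, and we write $\om=\pa_yu$. The term $v\om$ loses one derivative in $x$. What is known about the Cauchy problem depends on the shape of the profile.
\smallskip

$\bullet$ For monotonic data the problem is well-posed in finite regularity \cite{OS,AWXY,MW}. There are global results \cite{XZ,JLY}, and Wang and Zhang \cite{WZ} showed that no singularity forms while $\pa_y^2u$ is bounded near the wall.
\smallskip

$\bullet$ At a non-degenerate critical point of the profile, the frequency $k$ is amplified like $e^{c\sqrt k\,t}$ \cite{GD}; see also \cite{DK}. For data with one such point, G\'erard-Varet and Masmoudi \cite{GM} proved local well-posedness in Gevrey class $\frac74$. Chen, Wang and Zhang \cite{CWZ} reached every index below $2$ for the linearized equation, and Li and Yang \cite{LY} reached the index $2$ near a shear flow. The structural assumption was then removed in \cite{DG,LMY}.
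\smallskip

$\bullet$ Non-monotonic solutions can blow up \cite{EE,KVW,CGIM}. In these results, and in the separation singularity computed by van Dommelen and Shen \cite{VS}, the quantity that is found to diverge is $\pa_xu$ or $v$.
\smallskip

The Gevrey theorems do not say what happens when the solution ceases to exist. The Gevrey radius might reach zero while $u$ is still smooth. Indeed, a mode $k$ of polynomially small size needs only a time $k^{-1/2}\log k$ to become large. It then feeds the mode $2k$, and these times are summable over dyadic $k$. For the Euler equation and for hyperbolic systems such a cascade is ruled out by a linear estimate in finite regularity \cite{BKM,BB,AM}, and here that estimate is false. For general weakly hyperbolic equations, the results on propagation of analyticity assume a bound in a class where the linear problem is well-posed; see \cite{Sp}. We know of no earlier criterion for non-monotonic solutions of \eqref{P} that involves only finitely many derivatives. The aim of this paper is to prove one, with a single derivative, for profiles of the shape considered in \cite{GM,CWZ,LY}.
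\smallskip

For a time interval $I$, we write $f\in\cG^s(I)$ if
\[
|\pa_x^jf|\le C^{j+1}(j!)^se^{-y}\quad\text{on } I\times\T\times\R_+\quad\text{for all }j\ge0 .
\]
A \emph{Gevrey-$s$ solution} on $[0,T)$ is a solution of \eqref{P} that is smooth for $t>0$ and such that, for each $T'<T$, $u-U\in\cG^s([0,T'])$ and $u,\om$ are bounded and continuous for $0\le t\le T'$. We assume that the data have one hump and an exponential tail:
\begin{equation}\label{hump}
\begin{split}
&\text{for each $x$, $u_0(x,\cdot)$ increases strictly up to a point and decreases strictly after it;}\\
&|\pa_yu_0|\le Ce^{-y},\qquad \pa_yu_0\le-C^{-1}e^{-y}\quad\text{for }y\ge C .
\end{split}
\end{equation}
The symmetry $(x,u)\mapsto(-x,-u)$ covers profiles with one minimum, such as those of \cite{CWZ}. Note that $u_0$ changes sign exactly when $U<0$.

\begin{theorem}\label{main}
Let $1<s<2$ and $T<\infty$. Let $u$ be a Gevrey-$s$ solution on $[0,T)$ whose data satisfy \eqref{hump}. Assume that
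\begin{equation}\label{crit}
L:=\sup_{0\le t<T}\big(\|\pa_xu(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)<\infty .
\end{equation}
If $U<0$, assume also that $\om(t,x,0)$ has a positive lower bound for $T/2\le t<T$. Then $u$ extends smoothly to $t=T$, and $\pa_y^i(u-U)\in\cG^s([T/2,T])$ for every $i\ge0$.
\end{theorem}

In particular $u(T)$ is an admissible datum for \cite[Theorem 1]{DG}, so the solution continues beyond $T$. For $U=0$, local well-posedness in each Gevrey class $s\in(1,2]$ is due to Li, Masmoudi and Yang \cite{LMY}, and we obtain the following statement.

\begin{corollary}\label{cor}
Let $U=0$ and $1<s<2$. Let $u_0$ satisfy \eqref{hump}, $\pa_y^iu_0\in\cG^s$ for $i\le5$, and the compatibility conditions $u_0=\pa_y^2u_0=\pa_y^4u_0-\pa_yu_0\,\pa_x\pa_yu_0=0$ at $y=0$. Let $T^*$ be the lifespan of the Gevrey-$s$ solution. If $T^*<\infty$, then
\[
\limsup_{t\to T^*}\big(\|\pa_xu(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)=\infty .
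\]
Moreover, the lifespan is the same in all Gevrey classes of index between $s$ and $2$.
\end{corollary}

\begin{remark}
Nothing is assumed to be small or close to a shear flow. The non-degeneracy of the critical point is not assumed either: it follows from \eqref{crit}, up to and including the time $T$.
\end{remark}

The proof rests on five points.
\begin{itemize}
\item[1.] \emph{Straight lines.} Along $x=x_1+\bar ut$, the function $u-\bar u$ solves a scalar parabolic equation in $(t,y)$ with coefficients $v$ and $\pa_xu$. Sturm's theory then keeps the critical point unique and non-degenerate.
\item[2.] \emph{Good unknowns.} We use a paradifferential version of the auxiliary functions of \cite{DG,LMY}. Paraproducts were applied to monotonic Prandtl flows in \cite{CWZ2}. We measure the unknowns in $L^\infty$, with weights that follow the local rate of dissipation. No derivative is lost in returning to $(u,v)$.
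\item[3.] \emph{One unstable mode.} By a blow-up argument in the spirit of \cite{Si}, a high frequency that does not decay must be the mode of \cite{GD}. This determines its growth rate from above \emph{and from below}, around a solution that is only Lipschitz in $x$.
\item[4.] \emph{The instability as a smoothing effect.} A mode that must grow until time $T$, and is still small then, was exponentially small before. This gives a Gevrey-$2$ bound at time $t$ with an almost sharp radius, proportional to $T-t$.
\item[5.] \emph{No cascade.} We then propagate a Gevrey-$s$ radius of the form $\rho_0(T-t+\tau_*)^{1+20\delta}$, with $\delta$ small. Its decrease beats the instability at high frequencies, and all the other frequencies are controlled by point 4. This works because the two bounds on the growth rate nearly coincide.
\end{itemize}

We end with some notation. All Fourier multipliers act in $x$, and $D=-i\pa_x$. We use a dyadic decomposition $1=\sum_{l=1,2,4,\dots}\Delta_l$, where $\Delta_1$ is supported in $|\xi|\le2$ and $\Delta_l$ in $l/2\le|\xi|\le2l$ for $l\ge2$. We put $S_l=\sum_{l'\le l}\Delta_{l'}$, and Bony's paraproduct \cite{Bo} is
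\[
T_cf=\sum_{l\ge32}S_{l/32}c\,\Delta_lf .
\]
We fix $\gamma_0=1/s$ and $\delta=(2\gamma_0-1)/100$. The constant $C$ and the symbols $\lesssim$, $\approx$ may depend on $s,T,L$ and on the bounds in Proposition \ref{profile}. They do not depend on the parameters $\ep,K,M,k,\rho,\gamma$ introduced later, unless this is shown by a subscript.

\section{Basic estimates for the profile}

From now on $u$ is as in Theorem \ref{main}. We first record two standard facts. They are used only qualitatively.

\begin{lemma}\label{qual}
\textup{(a)} If $u-U\in\cG^s([t_a,t_b))$, then all derivatives of $u-U$ belong to $\cG^s([t_a',t_b))$ for each $t_a'>t_a$.

\textup{(b)} Let $c_1,c_2$ satisfy the bounds defining $\cG^s(I)$ without the factor $e^{-y}$, on a compact interval $I$. Consider
\[
f_t+\mathcal Lf+c_2f_y-f_{yy}=Q,\qquad \mathcal L=c_1\pa_x\ \text{ or }\ T_{c_1}\pa_x,
\]
with a constant Dirichlet condition or the zero Neumann condition. If $Q$ and the initial value belong to $\cG^s$, then there is a solution in $\cG^s(I)$. The same holds without the factor $e^{-y}$, and the solution is unique in this larger class.
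\end{lemma}

\begin{proof}
For (a), write $v\om=\pa_y(v(u-U))+u_x(u-U)$, apply $\pa_x^j$, and regard all transport terms as sources in the heat equation. The local $C^\alpha$, $C^{1,\alpha}$ and higher Schauder estimates apply in turn. Each step uses one more derivative in $x$, which only changes the constant in the definition of $\cG^s$.

For (b), let $\tilde f=e^{\rho(t)\langle D\rangle^{\gamma_0}}f$ and $q(t,y)=\|\tilde f\|_{L^2(\T)}^2$, with $\rho$ small. The usual Gevrey commutator estimate (see \cite{LO}) bounds the contribution of $\mathcal L$ by $Cq+C\rho\|\langle D\rangle^{\gamma_0/2}\tilde f\|_{L^2(\T)}^2$. The last term is absorbed by taking $\rho'=-C\rho$, and the contribution of $c_2f_y$ is absorbed by the diffusion. Hence $q_t-q_{yy}\le Cq+Ce^{-2y}$, with $1$ in place of $e^{-2y}$ in the unweighted case. The maximum principle gives the bound and uniqueness. Existence follows by truncating the frequencies.
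\end{proof}

\begin{proposition}\label{profile}
The functions $u,\om,\om_y$ extend continuously to $t=T$, and the following holds for $T/2\le t\le T$.
\begin{itemize}
\item[(i)] $|u-U|+|\om|+|\om_y|\le Ce^{-y}$. Moreover $\om\in C^{3/5}$ and $\om_y\in C^{1/5}$, uniformly in $(t,x,y)$.
\item[(ii)] $\om(t,x,\cdot)$ has exactly one zero $y_c(t,x)$. The function $y_c$ is of class $C^{3/5}$, and there is a constant $Y$ such that
\[
C^{-1}\le y_c\le Y-1,\qquad \om_y(t,x,y_c)\le-C^{-1},\qquad |\om|\approx d\,e^{-y},
\]
where $d:=\min(1,|y-y_c|)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} The tail. We have $\om_t+u\om_x+v\om_y-\om_{yy}=0$, with $\om_y=0$ at $y=0$. The function $Ce^{(1+L)t-y}$ is a supersolution of this problem. For $C'$ large, $C^{-1}e^{-Lt-y}-C'e^{(4+2L)t-2y}$ is a subsolution that lies below $-\om$ at $t=0$. Therefore $|\om|+|u-U|\lesssim e^{-y}$, and $-\om\gtrsim e^{-y}$ for large $y$.

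{\bf Step 2.} Regularity. Fix $(t_1,x_1,y_1)$ with $T/4\le t_1<T$. Put $\bar u=u(t_1,x_1,y_1)$ and
\[
z(t,y)=u(t,x_1+\bar u(t-t_1),y)-\bar u .
\]
With the coefficients evaluated on the same line,
\begin{equation}\label{line}
z_t-z_{yy}=-vz_y-u_xz .
\end{equation}
Extend $u$ and $v$ oddly to $y<0$. Then \eqref{line} holds on $\R$ if the last factor $z$ is replaced by $z(t,|y|)$. Near $(t_1,y_1)$, the functions $z$, $z_y$ and the right side are $O(e^{-y_1})$. Hence $z(t,|y|)=O(re^{-y_1})$ on the backward parabolic cylinder of radius $r$ at this point.

Now translate $y$ by $\int_{t_1}^tv(t',x_1+\bar u(t'-t_1),y_1)\,dt'$. Since $|v_y|\le L$, the right side of the new equation is $O(re^{-y_1})$ on the cylinder of radius $r$. By the pointwise Schauder estimate \cite{W}, $u(t_1,x_1,\cdot)$ has a second order Taylor expansion at $y_1$, with derivatives of size $O(e^{-y_1})$ and remainder $O(e^{-y_1}|y-y_1|^{5/2})$. As $y_1$ is arbitrary, $|\om_y|\lesssim e^{-y}$ and $u$ is bounded in $C^{5/2}_y$. The equation shows that $u_t$ is bounded. So $u$ is Lipschitz in $(t,x)$, and (i) follows by interpolation.

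{\bf Step 3.} Critical points. By \eqref{hump}, $z(0,\cdot)$ changes sign at most twice, whatever the value of $\bar u$. The boundary value of $z$ is constant. By Sturm's principle \cite{An}, $z(t,\cdot)$ changes sign at most twice for every $t<T$, and hence for $t=T$.

We use the following theorem of X.-Y. Chen \cite{Ch} (see also \cite{Po}). Let $z$ and $z_y$ be bounded on a strip $(t_a,t_b)\times\R$. Suppose that $z_t-z_{yy}=c_1z_y+c_2z$ with $c_1,c_2\in L^\infty$, and that $z$ does not vanish identically at any time. Then for each point $(t_1,y_1)$ there is an integer $n\ge0$ such that $r^{-n}z(t_1+r^2t,y_1+ry)$ converges locally uniformly, as $r\to0$, to a nonzero multiple of the caloric polynomial of degree $n$. For $t<0$ this polynomial has $n$ simple zeros.

The theorem applies to \eqref{line} at any point with $y_1>0$ and $T/2\le t_1\le T$. If $\bar u=0$, we extend $z$ oddly. If $\bar u\neq0$, then $z$ stays away from zero near the wall, and we glue it there to the constant $-\bar u$. Beyond $T$ we continue $z$ by the heat equation. The bound on the number of sign changes gives $n\le2$. Hence every critical point of $u(t_1,x_1,\cdot)$ in $y>0$ is non-degenerate.

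Next, $\om(t,x,0)>0$ for $T/2\le t\le T$. This is assumed if $U<0$. If $U\ge0$, then $u\ge0$, and it follows from Hopf's lemma for \eqref{line} with $\bar u=0$. Since $\om<0$ for large $y$ and no level is crossed three times, there is exactly one critical point. The rest of (ii) follows from (i), Step 1 and compactness.
\end{proof}

The growth rate of the frequency $k$ will be $\frac12|\om_y(t,x,y_c)|^{1/2}\sqrt k$. We now make its coefficient almost constant. First replace $(x,u)$ by $(x-Ut,u-U)$. Let
\[
\zeta_0(x)=4/|\om_y(T,x,y_c(T,x))|,\qquad X_0(x)=\int_0^x\zeta_0 .
\]
Regard $\zeta_0$ as a continuous periodic function of $X_0$. Approximate it uniformly by a positive trigonometric polynomial $\zeta$ of the same period, normalized so that the integral of $1/\zeta$ over a period is the length of $\T$. The solution of $X'(x)=\zeta(X(x))$, $X(0)=0$, is then an analytic diffeomorphism between the two circles, close to $X_0$.

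We take $X$ as the new variable and $\zeta u$ as the new unknown, and rename them $x$ and $u$. With $\kappa=\zeta'/\zeta$ and $\om=u_y$, the system becomes
\begin{equation}\label{P2}
\begin{split}
&u_t+uu_x+v\om-u_{yy}=\kappa u^2,\qquad v_y=-u_x+\kappa u,\\
&\om_t+u\om_x+v\om_y-\om_{yy}=\kappa u\om,
\end{split}
\end{equation}
with $u=-U\zeta$ and $v=\om_y=0$ at $y=0$. These changes preserve $\cG^s$, the finiteness of $L$, and Proposition \ref{profile} (with $u$ in place of $u-U$). If the approximation is close enough, there is $T_0\in(T/2,T)$ such that
\begin{equation}\label{rate}
\tfrac12|\om_y(t,x,y_c)|^{1/2}\in[1-\delta,1+\delta]\qquad\text{for }T_0\le t\le T .
\end{equation}
We put $T_1=(T_0+T)/2$ and work with \eqref{P2} until Section \ref{final}.

\section{Gevrey norms and paraproducts}

A \emph{weight} is a function $\Phi(\xi)=\rho|\xi|^\gamma$ with $0\le\rho\le1$ and $\frac12\le\gamma\le\gamma_0$. We set
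\[
\|f\|_\Phi=\|e^{\Phi(D)}f\|_{L^\infty_x} .
\]
Since $e^{-\Phi}$ is the Fourier transform of a probability measure, this norm is nondecreasing in $\rho$. If $\Phi(l)\le1$, then $\|S_lf\|_\Phi\lesssim\|f\|_{L^\infty}$. We shall also use
\begin{equation}\label{conc}
\Phi(\xi+\eta)\le\Phi(\xi)+\gamma\Phi(\eta)\qquad\text{for }|\eta|\le|\xi| .
\end{equation}
Estimates similar to the next one are known in $L^p$; see \cite{BMS}.

\begin{lemma}\label{alg}
$\|fg\|_\Phi\lesssim\|f\|_\Phi\|g\|_\Phi$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. It suffices to show that
\[
J(\xi,\eta)=e^{\Phi(\xi+\eta)-\Phi(\xi)-\Phi(\eta)}-e^{-\Phi(\xi)}-e^{-\Phi(\eta)}
\]
is the Fourier transform of an $L^1$ function. Localize $\xi$ and $\eta$ to dyadic blocks $l\ge l'$. If $l'\le l/8$, write
\[
J=e^{-\Phi(\eta)}\big(e^{\Phi(\xi+\eta)-\Phi(\xi)}-1\big)-e^{-\Phi(\xi)} .
\]
By \eqref{conc}, the localized kernel has $L^1$ norm $\lesssim l^{\gamma-1}e^{-cl'^\gamma}+e^{-cl^\gamma}$ for some $c>0$. If $l'>l/8$, the symbol and its derivatives are $O(e^{-cl^\gamma})$ away from the lines $\xi=0$, $\eta=0$ and $\xi+\eta=0$. These singularities are harmless, because $e^{\pm\Phi}$ is locally the Fourier transform of an $L^1$ function. The bounds are summable in $l$ and $l'$.
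\end{proof}

For real $k\ge1$ let $W_k=k(1+\Phi(k))$, and put
\[
|f|_W=\sup_lW_l\|\Delta_lf\|_\Phi,\qquad |c|_0=\|c\|_\Phi,\qquad |c|_1=\|c\|_\Phi+\|c_x\|_\Phi .
\]
For $\alpha\in\{\frac15,\frac12\}$, put $|c|_\alpha=\sup_ll^\alpha\|\Delta_lc\|_\Phi$.

\begin{lemma}\label{para}
It holds that
\begin{gather*}
|T_cf|_W+|cf-T_fc|_W\lesssim\|c\|_\Phi|f|_W,\\
\big|[T_c\pa_x,T_{\tilde c}]f-T_{(c\tilde c)_x}f\big|_W\lesssim|c|_1\|\tilde c\|_\Phi|f|_W .
\end{gather*}
\end{lemma}

\begin{proof}
Both $T_cf$ and $cf-T_fc$ are sums over $l$ of terms with spectrum in $|\xi|\lesssim l$ and norm $\lesssim\|c\|_\Phi\|\Delta_lf\|_\Phi$. Since $2\le W_{2l}/W_l\le4$, the first bound follows.

The expression in the second bound equals
\[
\pa_x(T_cT_{\tilde c}-T_{c\tilde c})f-(T_{\tilde c}T_c-T_{c\tilde c})f_x-T_{c_x}T_{\tilde c}f .
\]
The norm $\|\cdot\|_\Phi$ is translation invariant. Hence multiplication by $c-S_lc$, and the commutators of $c$ with $S_l$ and $\Delta_l$, have operator norm $\lesssim|c|_1/l$. It follows that each of $T_cT_{\tilde c}$, $T_{\tilde c}T_c$ and $T_{c\tilde c}$, applied to $\Delta_lf$, equals $c\,T_{\tilde c}\Delta_lf$ up to an error $\lesssim l^{-1}|c|_1\|\tilde c\|_\Phi\|\Delta_lf\|_\Phi$. All three have spectrum in $|\xi|\approx l$. Summing over $l$ gives the claim.
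\end{proof}

We also need narrow frequency bands. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Let $0<\ep\le\delta/4$, to be chosen in Section \ref{gev}. For $k\ge1$ put
\[
\Pi_k=\chi\Big(\frac{D/k-1}{\ep}\Big),\qquad \Pi_k^\Phi=e^{\Phi(D)}\Pi_k .
\]
A positive function $w(x)$ is \emph{$k$-temperate} if $w(x)\le C(1+k|x-x'|)^Cw(x')$. Pointwise bounds by such a function are preserved by multipliers that are smooth at scale $k$. For real $f$ and $l\ge2$, the block $\Delta_lf$ is a sum of $O_\ep(1)$ smooth multipliers applied to the functions $\Pi_kf$, $k\approx l$, and to their conjugates.

\begin{lemma}\label{freeze}
Let $f$ be real and $w$ be $k$-temperate. Suppose that $|\Pi_{k'}^\Phi f|\le w$ for all $k'\ge1$ with $k/16\le k'\le16k$. Then, for $\alpha\in\{0,\frac15,\frac12,1\}$,
\[
|\Pi_k^\Phi T_cf-c\,\Pi_k^\Phi f|\le C_\ep\Big(\frac{1+\Phi(k)}k\Big)^\alpha|c|_\alpha\,w .
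\]
\end{lemma}

\begin{proof}
For bounded $k$ the two terms can be estimated separately, so let $k$ be large. Only the frequencies $\xi\in[k/2,2k]$ of $f$ contribute, and we insert a smooth cut-off to that range. As a bilinear operator in $(e^{\Phi(D)}c,e^{\Phi(D)}f)$, the first term has the symbol $e^{-\Phi(\eta)}J(\eta,\xi)$, where
\[
J(\eta,\xi)=e^{\Phi(\xi+\eta)-\Phi(\xi)}\,\Pi_k(\xi+\eta)\,\psi(\eta,\xi) .
\]
The paraproduct cut-off $\psi$ is supported in $|\eta|\le|\xi|/8$, and it equals $1$ for $|\eta|\le k/128$.

Let $l_0=\min(k,\rho^{-1/\gamma})$. For $|\eta|\lesssim l_0$, the derivatives $(l_0\pa_\eta)^i(k\pa_\xi)^jJ$ are bounded, and the factor $e^{-\Phi(\eta)}$ acts as a convolution with a probability measure. For $|\eta|\approx l>l_0$, the scaled derivatives of $e^{-\Phi(\eta)}J$ are $O_\ep(e^{-c\Phi(l)})$ by \eqref{conc}. So the kernel is integrable, with moments of all orders at scale $1/k$ in the variable dual to $\xi$. This proves the case $\alpha=0$.

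Let $\alpha=1$. The part of $c$ with frequencies $\gtrsim k$ has norm $\lesssim|c|_1/k$, and is covered by the case $\alpha=0$. For the rest we have $\psi=1$, and the symbol of the difference is $e^{-\Phi(\eta)}(J(\eta,\xi)-J(0,\xi))$. After division by $\eta$ it obeys the same bounds as above, with the extra factor $(1+\Phi(k))/k$. The intermediate cases follow by splitting $c$ at the frequency $k/(1+\Phi(k))$.
\end{proof}

\section{The good unknowns}

Let $\cP=\pa_t+T_u\pa_x-\pa_y^2$. For $T_0\le t<T$, define $A$ by
\[
\cP A=v,\qquad A|_{t=T_0}=0,\qquad A|_{y=0}=0,
\]
and put
\[
B=A_y,\qquad u_b=-U\zeta(x)e^{-y},\qquad \lambda=u-u_b+T_\om A .
\]
One may think of $A$ as the vertical displacement of the fluid. By \eqref{P2},
\begin{equation}\label{sys}
\cP\lambda+2T_{\om_y}B=Q_1,\qquad \cP B+\lambda_x=Q_2,\qquad \lambda|_{y=0}=B_y|_{y=0}=0,
\end{equation}
where
\begin{align*}
Q_1={}&\kappa u^2-(uu_x-T_uu_x)-(v\om-T_\om v)-\cP u_b\\
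&+\big([T_u\pa_x,T_\om]A-T_{(u\om)_x}A\big)+T_{u_x\om-v\om_y+\kappa u\om}A,\\
Q_2={}&T_{\om_x}A+\kappa u-\pa_xu_b .
\end{align*}
We apply Lemma \ref{qual} first to $A$ and then to the equation $\cP B=v_y-T_\om A_x$. It shows that $\lambda,\lambda_y,B\in\cG^s([T_0,T'])$ for each $T'<T$. By Duhamel's formula, they are continuous in time with values in that class.

Fix a weight $\Phi$ and $k\ge1$. Put $h=ke^{-y}$, $\hh=1+h$, and
\begin{gather*}
m=\big(\hh(d+k^{-1/4})\big)^{1/3},\qquad \mu=(m^2+\Phi(k))^{1/2},\\
a=\frac{e^{-y}\hh^{1/4}}{\mu^2},\qquad b=\frac{\hh^{3/4}h^{1/2}}{m^2\mu^2} .
\end{gather*}
The rate of dissipation at frequency $k$ is $m^2$. It is of order $k^{1/2}$ at the critical point, $k^{2/3}$ in the monotonic region, and $1$ far out in the tail.

For $y\le Y$ we have $\hh\approx k$, and for $y\ge Y$ we have $d=1$. Checking these two cases gives $\hh^{1/4}\lesssim m\lesssim\hh^{1/3}$ and
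\begin{gather}
\mu a+|\om|b\lesssim e^{-y},\qquad \int_0^\infty b\,dy\lesssim1,\label{w1}\\
\Big(\frac{1+\Phi(k)}k\Big)^{1/2}b\lesssim1\quad(y\le Y),\qquad b\lesssim1\quad(y\ge Y),\label{w2}\\
e^{-y}b\lesssim\frac{\hh}{m^4}\,\mu^2a\lesssim\mu^2a,\qquad ka\lesssim\mu^2b,\qquad k|\om|\lesssim m^3,\label{w3}\\
e^{-y}=\hh^{-1/4}\mu^2a,\qquad h^{1/2}\lesssim\hh^{-1/12}\mu^2b .\label{w4}
\end{gather}
Let primes denote values at a second point. Since $\hh\lesssim m^4$, we have
\begin{equation}\label{temp}
\begin{split}
&(m/m')^{\pm1}\lesssim(1+m'|d-d'|)^{1/3}e^{|y-y'|},\\
&|d-d'|\lesssim|y-y'|+|t-t'|^{3/5}+|x-x'|^{3/5} .
\end{split}
\end{equation}
In particular $m,\mu,a,b$ are $k^{5/9}$-temperate in $x$. They change by bounded factors when $k$ is doubled.

With $F=\Pi_k^\Phi\lambda$ and $G=\Pi_k^\Phi B$, we define
\begin{gather*}
\mathfrak n=W_k\Big(\frac{|F|}a+\frac{|F_y|}{\mu a}+\frac{|G|}b\Big),\qquad N_k^\Phi(t)=\sup_{x,y}\mathfrak n,\qquad N^\Phi(t)=\sup_{k\ge1}N_k^\Phi(t),\\
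\cK^\Phi(t)=\sup_y\big(\|u_x\|_\Phi+\|v\|_\Phi+e^y\|\om_y\|_\Phi+|\om_y|_{1/5}\big).
\end{gather*}
The quantity $\cK^\Phi$ is nondecreasing in $\rho$. By \eqref{crit} and Proposition \ref{profile}, $\cK^0$ is bounded on $[T_0,T)$.

\begin{lemma}\label{comp}
There is $C_1\ge1$, independent of $\ep$, such that for any two weights
\[
N_k^{\Phi_1}\le C_1\,e^{\Phi_1(k)-\Phi_2(k)+\delta\Xi}\,N_k^{\Phi_2} .
\]
Here $\Xi=|\Phi_1(k)-\Phi_2(k)|$ if the weights have the same exponent $\gamma$, and $\Xi=\Phi_1(k)+\Phi_2(k)$ otherwise.
\end{lemma}

\begin{proof}
On the interval $|\xi/k-1|\le\delta/2$, the function $\Phi_1-\Phi_2$ differs from its value at $k$ by at most $\delta\Xi/2$, and its scaled derivatives are $O(\Xi)$. So the multiplier $e^{\Phi_1-\Phi_2}$, cut off to this interval, increases a $k$-temperate bound by at most the factor $C(1+\Xi)^Ce^{\Phi_1(k)-\Phi_2(k)+\delta\Xi/2}$. The ratios of the two versions of $W_k,\mu,a,b$ are $\lesssim(1+\Xi)^C$.
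\end{proof}

\begin{proposition}\label{err}
Let $K,M\ge1$, and suppose that $\cK^\Phi(t)\le K$ and $N^\Phi(t)\le M$. Then, at time $t$,
\begin{equation}\label{FG}
F_t+uF_x-F_{yy}+2\om_yG=E_1,\qquad G_t+uG_x-G_{yy}+F_x=E_2,
\end{equation}
where, with $\nu=(1-\gamma_0)/6$,
\begin{equation}\label{E}
\frac{|E_1|}a+\frac{|E_2|}b\le C_{\ep,K}\frac M{W_k}\big(\hh^{-\nu}\mu^2+1+\Phi(k)\big).
\end{equation}
\end{proposition}

For the proof we first return from $(\lambda,B)$ to the original unknowns. Let $A^\sharp=(1-\Delta_1)A$, so that $T_cA=T_cA^\sharp$.

\begin{lemma}\label{rec}
Under the same hypotheses, with $K'=\sup_ye^y\|\om_y\|_\Phi$,
\begin{gather*}
|\om|_{1/2}\lesssim Ke^{-y/2},\qquad |A^\sharp|_W\le C_\ep M,\\
|u|_W\le C_\ep(1+K')Me^{-y},\qquad |\om|_W\le C_{\ep,K}Me^{-y} .
\end{gather*}
\end{lemma}

\begin{proof}
Integration from $y=\infty$ gives $\|u\|_\Phi+\|\om\|_\Phi\lesssim K'e^{-y}$. The first bound follows by interpolating in $y$ between $\|\Delta_lu\|_\Phi\lesssim K\min(l^{-1},e^{-y})$ and $\|\Delta_l\om_y\|_\Phi\lesssim Ke^{-y}$. The second follows from $\Pi_k^\Phi A=\int_0^yG$ and \eqref{w1}.

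The blocks $\Delta_1u$ and $\Delta_1\om$ are bounded by Proposition \ref{profile}. For the other blocks we use
\[
u=\lambda+u_b-T_\om A,\qquad \om=\lambda_y-u_b-T_{\om_y}A-T_\om B .
\]
All terms except $T_\om B$ are covered by \eqref{w1} and Lemma \ref{para}. For $T_\om B$, apply Lemma \ref{freeze} with $\alpha=\frac12$ if $y\le Y$ and with $\alpha=0$ if $y\ge Y$. Then use \eqref{w1} and \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{err}]
We apply $\Pi_k^\Phi$ to \eqref{sys}. Lemmas \ref{alg}, \ref{para} and \ref{rec} give $|Q_1|_W\le C_{\ep,K}Me^{-y}$. Since $\|S_l\om_x\|_\Phi\lesssim Kl^{1/2}e^{-y/2}$, we also have $|\Pi_k^\Phi Q_2|\le C_{\ep,K}Mh^{1/2}/W_k$. By \eqref{w4}, these terms satisfy \eqref{E}.

Next we replace $T_u$ by $u$, using Lemma \ref{freeze} with $\alpha=1$. This costs $C_{\ep,K}(1+\Phi(k))M/W_k$ times $a$ in the first equation, and times $b$ in the second.

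Finally we replace $T_{\om_y}$ by $\om_y$. For $y\le Y$ we take $\alpha=\frac15$, which gains the factor $k^{-(1-\gamma_0)/5}$. For $y\ge Y$ we take $\alpha=0$ and note that $\hh/m^4\lesssim\hh^{-1/3}$. In both cases \eqref{w3} gives \eqref{E}.
\end{proof}

The next lemma will close the bound on $\cK$.

\begin{lemma}\label{close}
Let $\Phi_t=\rho(t)|\xi|^\gamma$, with $\rho$ nonincreasing. Suppose that $N^{\Phi_t}(t)\le M$ and $\cK^{\Phi_t}(t)\le K$ on $[T_0,T']$, where $K,M\ge1$. If $\rho$ is smaller than a constant depending on $\ep,K,M$, then $\cK^{\Phi_t}(t)\le C_\ep M$ on $[T_1,T']$.
\end{lemma}

\begin{proof}
Fix $t$, and put $\Phi=\Phi_t$ and $l_0=\rho(t)^{-1/\gamma}$. The frequencies $\lesssim l_0$ contribute at most $C\cK^0$. Let $l>l_0$. On $[t-1/l,t]$ we have $\cK^\Phi\le K$ and $N^\Phi\le C_1M$. By Lemmas \ref{para} and \ref{rec}, on this interval
\[
l\|\Delta_l\om\|_\Phi+\big\|\Delta_l\big(-(u\om)_x+u_x\om-v\om_y+\kappa u\om\big)\big\|_\Phi\le C_{\ep,K}Me^{-y} .
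\]
The second term is the source in the heat equation for $\Delta_l\om$, which has the Neumann condition. Duhamel's formula on $[t-1/l,t]$ gives
\[
\|\Delta_l\om_y(t)\|_\Phi\le C_{\ep,K}Ml^{-1/2}e^{-y} .
\]
If $l_0$ is large, it follows that $e^y\|\om_y\|_\Phi+|\om_y|_{1/5}\le C$.

Lemma \ref{rec} now gives $|u|_W\le C_\ep Me^{-y}$, with a constant that does not depend on $K$. By the equation for $v_y$,
\[
\|\Delta_lu_x\|_\Phi+\|\Delta_lv\|_\Phi\le\frac{C_\ep M}{1+\Phi(l)} .
\]
The sum over $l>l_0$ is at most $C_\ep M$.
\end{proof}

\section{Estimate at a single frequency}

In this section the weight does not depend on time. The proposition says that a frequency which is not small, and which was not already present a moment earlier, grows at the rate $\sqrt k$.

\begin{proposition}\label{key}
There is $C_2\ge1$ with the following property. For all $R\ge1$ and $\vartheta\in(0,1)$ there is $\ep\in(0,\delta/4]$, and then for each $K\ge1$ there is $\tau_0\in(0,T_1-T_0]$, such that the following holds.

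Let $\Phi$ be a weight, $M\ge1$ and $T_1\le t_0\le t_1<T$. Suppose that $\cK^\Phi\le K$ and $N^\Phi\le M$ on $[T_0,t_1]$, and that for some $k\ge1$
\begin{equation}\label{hyp}
N_k^\Phi(t_0)>\vartheta M+C_2N_k^\Phi\Big(t_0-\frac{\tau_0}{1+\Phi(k)}\Big).
\end{equation}
Then $Rk^{-1/2}\le T_1-T_0$, and:
\begin{itemize}
\item[(i)] whenever $|\tau|\le R$ and $t_0+\tau k^{-1/2}\le t_1$,
\[
N_k^\Phi(t_0+\tau k^{-1/2})\ge C_2^{-1}e^{\tau-\delta|\tau|}N_k^\Phi(t_0);
\]
\item[(ii)] if $\Phi=0$, then $N_k^0(t_0)\le C_2k\|\Pi_ku(t_0)\|_{L^\infty}$.
\end{itemize}
\end{proposition}

We reduce \eqref{FG} to one space dimension. Given $(t_0,x_0,y_*)$, let $X(t)$ solve $X'=u(t,X,y_*)$ with $X(t_0)=x_0$. Let $f,g$ be the restrictions of $F,G$ to $x=X(t)$, and put $V=u(t,X,y)-u(t,X,y_*)$. Then
\begin{equation}\label{fg}
\begin{split}
&f_t-f_{yy}=-VF_x-2\om_yg+E_1,\\
&g_t-g_{yy}=-VG_x-F_x+E_2,
\end{split}
\end{equation}
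with $f=g_y=0$ at $y=0$. A subscript $0$ on $m,\mu,a,b,d$ denotes the value at a point $P_0=(t_0,x_0,y_0)$.

The first lemma treats the points where the dissipation is weak.

\begin{lemma}\label{slow}
Suppose that $\cK^\Phi\le K$ and $N^\Phi\le M$ on $[T_0,t_0]$, where $t_0\ge T_1$. Let $m_0^2\le H(1+\Phi(k))$ and $\tau_0\le\min(T_1-T_0,(1+H)^{-1})$. Then
\[
\mathfrak n(P_0)\le CN_k^\Phi\Big(t_0-\frac{\tau_0}{1+\Phi(k)}\Big)+C_{\ep,K}\big(\tau_0(1+H)\big)^{1/2}M .
\]
\end{lemma}

\begin{proof}
Take $y_*=y_0$ and $\tau'=\tau_0/(1+\Phi(k))$. Then $\mu_0^2\tau'\le\tau_0(1+H)\le1$. Let $t\in[t_0-\tau',t_0]$ and $x=X(t)$. By \eqref{temp} and \eqref{w3}, the quantities $a/a_0$, $b/b_0$, $\mu/\mu_0$ and $k|V|/\mu_0^2$ are all $\lesssim e^{C\mu_0|y-y_0|}$. By \eqref{w3} and \eqref{E}, the right sides in \eqref{fg} are therefore bounded by
\[
C_{\ep,K}MW_k^{-1}\mu_0^2e^{C\mu_0|y-y_0|}
\]
times $a_0$ and $b_0$ respectively.

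Extend $f$ oddly and $g$ evenly, and apply Duhamel's formula on $[t_0-\tau',t_0]$ to $f$, $f_y$ and $g$. The Gaussian kernel absorbs the exponential factor. The initial values give the first term of the estimate. The sources give $C_{\ep,K}M\mu_0^2\tau'$ for $f$ and $g$, and $C_{\ep,K}M\mu_0\sqrt{\tau'}$ for $f_y$.
\end{proof}

At the other points we need two Liouville theorems. Solutions are taken in $W^{2,1}_{q,\rm loc}$ for all $q<\infty$.

\begin{lemma}\label{L1}
Let $V$ be real and locally bounded on $(-\infty,0]\times\R$. Suppose that $V$ is Lipschitz in $y$, that $C^{-1}\le|V_y|\le C$, and that $V_y$ has a fixed sign on each side of some line $y=\mathrm{const}$. Then every bounded solution of $f_\tau+iVf-f_{yy}=0$ vanishes.
\end{lemma}

\begin{proof}
Otherwise we may assume $\sup|f|=1$. Translate a maximizing sequence to the origin, and multiply $f$ by a phase depending on $\tau$ so that $V(\tau,0)=0$. The class of potentials is closed under weak-$*$ limits. We thus obtain a solution with $|f(0,0)|=1=\sup|f|$. Since $(\pa_\tau-\pa_y^2)|f|^2=-2|f_y|^2$, the strong maximum principle gives $|f|=1$ and $f_y=0$. Then $V=if_\tau/f$ does not depend on $y$, which is a contradiction.
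\end{proof}

\begin{lemma}\label{L2}
Let $\operatorname{Re}p>0$ and $\mathcal H=-\pa_y^2+p^2y^2$. Every bounded solution on $(-\infty,\tau_1]\times\R$ of
\[
f_\tau+\mathcal Hf-4ip^2g=0,\qquad g_\tau+\mathcal Hg+if=0
\]
has the form $g=\Lambda e^{p\tau-py^2/2}$, $f=2ipg$, with $\Lambda\in\mathbb C$.
\end{lemma}

\begin{proof}
The functions $\varphi_\pm=f\pm2ipg$ satisfy $(\pa_\tau+\mathcal H)\varphi_\pm=\pm2p\varphi_\pm$. Let $H_n$ be the Hermite polynomials and $\psi_n=H_n(\sqrt p\,y)e^{-py^2/2}$. Then $\mathcal H\psi_n=(2n+1)p\psi_n$, so
\[
\int\varphi_\pm\psi_n\,dy=\mathrm{const}\cdot e^{(\pm2-2n-1)p\tau} .
\]
These moments are bounded as $\tau\to-\infty$. Hence all of them vanish, except that of $\varphi_+$ against $\psi_0$.

A bounded function $\varphi$ whose moments all vanish is zero. Indeed, the Fourier transform of $\varphi e^{-py^2/2}$ is then entire and flat at the origin. Since $\int\psi_0\psi_n=0$ exactly when $n\ne0$, we conclude that $\varphi_-=0$ and that $\varphi_+$ is a multiple of $e^{p\tau}\psi_0$.
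\end{proof}

This is the unstable mode of \cite{GD}, written in the unknowns $(\lambda,B)$. De Anna and Kortum have also related the linearization around a parabola to the harmonic oscillator.

\begin{proof}[Proof of Proposition \ref{key}]
Choose $P_0$ with $\mathfrak n(P_0)\ge\frac12N_k^\Phi(t_0)\ge\vartheta M/2$. We claim that there is $\ep$, and then for each $K$ a number $H$, such that the conclusions hold whenever
\begin{equation}\label{fast}
m_0^2>H(1+\Phi(k)).
\end{equation}
This suffices. Indeed, if $C_2$ is large and $\tau_0$ is small in terms of $\ep,K,H,\vartheta$, then \eqref{hyp} and Lemma \ref{slow} force \eqref{fast}.

Suppose that the claim is false. Then there are $\ep_n\to0$ and $K_n$ for which counterexamples exist with $H$ arbitrarily large. We take $H_n\to\infty$ so fast that $C_{\ep_n,K_n}H_n^{-\nu}\to0$ for the constants of the previous sections, and we drop the index $n$. By \eqref{fast}, both $k$ and the value of $\hh$ at $P_0$ are $\gtrsim H^{3/2}$. So we may assume that $\ep k\ge k^{5/9}$ and $Rk^{-1/2}\le T_1-T_0$.

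The kernel of $(D-k)$, cut off to the band of $\Pi_k$, has mass $O(\ep k)$ and lives at scale $(\ep k)^{-1}$. Since $a$ and $b$ are $k^{5/9}$-temperate, we get
\[
|F_x-ikF|\lesssim\ep k\,aM/W_k,\qquad |G_x-ikG|\lesssim\ep k\,bM/W_k,
\]
with constants independent of $\ep$. In the two rescalings below, these errors and $E_1,E_2$ tend to zero on compact sets. By the local $W^{2,1}_q$ estimates, a subsequence of the rescaled functions converges locally uniformly, together with the first derivatives in $y$. After passing to a subsequence there are two cases.
\smallskip

{\bf Case 1.} $d_0k^{1/4}\to\infty$. Take $y_*=y_0$, and use the variables $\tau=m_0^2(t-t_0)$ and $y'=m_0(y-y_0)$. Normalize $f$ by $Ma_0/W_k$ and $g$ by $Mb_0/W_k$.

We have $m_0d_0\to\infty$. By \eqref{temp}, on each compact set and for large $n$, the functions $m,\mu,a,b,d$ are comparable to their values at $P_0$, with constants independent of the set. The potential becomes $kV/m_0^2$. Its derivative in $y'$ is $k\om/m_0^3$, which has a fixed sign and modulus $\approx1$. Moreover $\hh/m^4\to0$. So by \eqref{w3}, the term $\om_yg$ disappears in the limit, while the coefficient of $f$ in the second equation stays bounded.

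The limits are bounded for $\tau\le0$, on the line or on a half-line. In the second case we reflect $f$ oddly, and $g$ and the potential evenly. Lemma \ref{L1} gives $f=0$, and then $g=0$. This contradicts $\mathfrak n(P_0)\ge\vartheta M/2$.
\smallskip

{\bf Case 2.} $d_0k^{1/4}$ is bounded. Take $y_*=y_c(t_0,x_0)$, and use the variables $\tau=\sqrt k(t-t_0)$ and $y'=k^{1/4}(y-y_*)$, for $\tau\le\min(R,\sqrt k(t_1-t_0))$. Normalize $f$ by $k^{-1/4}M/W_k$ and $g$ by $k^{1/4}M/W_k$.

Here $\Phi(k)=o(\sqrt k)$. For bounded $\tau$, the critical point on the line $x=X(t)$ moves by $O(k^{-3/10})=o(k^{-1/4})$. Thus, on compact sets and for large $n$,
\begin{equation}\label{tip}
k^{1/4}a\approx(1+|y'|)^{-2/3},\qquad \mu a\approx(1+|y'|)^{-1/3},\qquad k^{-1/4}b\approx(1+|y'|)^{-4/3} .
\end{equation}
Likewise $\om(t,X,y_*)=O(k^{-3/10})$. By the continuity of $\om_y$, we get $i\sqrt k\,V\to p^2y'^2$, where
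\[
p^2=\tfrac i2\lim\om_y(t_0,x_0,y_*),\qquad \operatorname{Re}p>0 .
\]
By \eqref{rate}, $\operatorname{Re}p\in[1-\delta,1+\delta]$. The limit is a bounded solution of the system in Lemma \ref{L2}, so it is the Gaussian mode with some amplitude $\Lambda$.

Evaluating at $P_0$ and using \eqref{tip}, we find
\[
\vartheta\le\limsup N_k^\Phi(t_0)/M\le C|\Lambda| .
\]
Evaluating $g$ at $y'=0$, we find
\[
N_k^\Phi(t_0+\tau k^{-1/2})/M\ge C^{-1}|\Lambda|e^{\tau\operatorname{Re}p}-o(1),
\]
uniformly for the values of $\tau$ in (i). The constants depend only on those in \eqref{tip}. So (i) holds for large $n$, provided that $C_2$ is large.

Now let $\Phi=0$. At time $t_0$ and $x=x_0$, the bound $k^{-1/4}b\lesssim(1+|y'|)^{-4/3}$ holds for all $y\in[0,Y]$. By dominated convergence,
\[
\frac kM\,\Pi_kA(t_0,x_0,Y)=\frac kM\int_0^YG\,dy\ \longrightarrow\ \Lambda\sqrt{2\pi/p} .
\]
At $y=Y$ we have $|\om|\approx1$ and $a\lesssim k^{-5/12}$. Also $\Pi_ku_b=0$ for large $k$. Lemma \ref{freeze} with $\alpha=\frac12$ therefore gives $\Pi_ku=-\om\,\Pi_kA+o(M/k)$ at this point. Hence (ii) also holds for large $n$. This contradicts the choice of the sequence.
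\end{proof}

\section{Gevrey regularity estimates}\label{gev}

We fix $R\ge1$ and $\vartheta$ by
\begin{equation}\label{R}
e^{\delta R}>2C_1^2C_2,\qquad \vartheta=e^{-2R}/(4C_1^2),
\end{equation}
and take $\ep$ from Proposition \ref{key}. We prove three estimates, each of which uses the one before.

\begin{proposition}\label{A}
There is $M_0\ge1$ such that $N^0(t)\le M_0$ for $T_0\le t<T$.
\end{proposition}

\begin{proof}
Let $n(t)=\max(1,\sup_{[T_0,t]}N^0)$, which is finite for $t<T$. For $t\ge T_1$, apply Proposition \ref{key} with $\Phi=0$, $t_1=t$, $M=n(t)$, and with $K$ a bound for $\cK^0$. For each $t_0\in[T_1,t]$ and each $k$, either \eqref{hyp} fails or (ii) holds. In the second case $N_k^0(t_0)\le C_\ep\|u_x\|_{L^\infty}$. Since $\vartheta\le\frac12$, we get
\[
n(t)\le n(T_1)+2C_2\,n(t-\tau_0)+C_\ep .
\]
Finitely many iterations give the result.
\end{proof}

The two remaining estimates use the same bootstrap argument. Given a number $M\ge C_1e^{2R}M_0$, we make the following choices in order.
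\begin{itemize}
\item $K=\max(1,2\sup\cK^0,2C_\ep M)$, with $C_\ep$ from Lemma \ref{close}.
\item $\tau_0$ is given by Proposition \ref{key} for the bound $2K$, and $\beta$ satisfies $C_2e^{-\beta\tau_0/4}\le\vartheta$.
\item $T_2\in[T_1,T)$ is arbitrary.
\item $\bar\rho\in(0,1]$ is so small that Lemma \ref{close} applies with $(2K,2M)$, and that $N^\Phi\le M$ and $\cK^\Phi\le K$ on $[T_0,T_2]$ for every weight with $\rho\le\bar\rho$.
\end{itemize}
The last choice is possible. The frequencies with $\Phi(k)\le1$ are controlled by Lemma \ref{comp} and Proposition \ref{A}. The others are large when $\bar\rho$ is small, and they are controlled by the $\cG^s$ bounds on $[T_0,T_2]$.

Let $T_2\le T'<T$. A continuous nonincreasing function $\rho:[T_0,T']\to[0,\bar\rho]$ is \emph{admissible} if
\[
\rho(t-\tau)\ge(1+\beta\tau)\rho(t)\qquad\text{for }T_2\le t\le T',\ \ 0\le\tau\le\tau_0 .
\]
We write $\Phi_t=\rho(t)|\xi|^\gamma$ and $\cN=\sup_{[T_0,T']}N^{\Phi_t}(t)$.

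\begin{lemma}\label{boot}
Let $\rho$ be admissible. Suppose that $\cN\le2M$ and that $\cK^{\Phi_t}(t)\le2K$ on $[T_0,T']$. Then $\cK^{\Phi_t}(t)\le K$ on $[T_0,T']$.

If $\cN>M$, choose $(t_0,k)$ with $N_k^{\Phi_{t_0}}(t_0)>\max(M,\cN/2)$. Then $t_0>T_2$ and $\Phi_{t_0}(k)>R$. Moreover, let $t_1\in[t_0,T']$ be such that $\Gamma:=\Phi_{t_0}(k)-\Phi_{t_1}(k)\le R$. Then $t_0-Rk^{-1/2}\ge T_0$, and
\begin{equation}\label{grow}
N_k^{\Phi_{t_1}}(t_0+\tau k^{-1/2})\ge\frac{e^{\tau-\delta|\tau|-(1+\delta)\Gamma}}{2C_1C_2}\,\cN
\end{equation}
whenever $|\tau|\le R$ and $t_0+\tau k^{-1/2}\le t_1$.
\end{lemma}

\begin{proof}
The bound on $\cK$ and the inequality $t_0>T_2$ follow from Lemma \ref{close} and the choice of $\bar\rho$. If $\Phi_{t_0}(k)\le R$, then Lemma \ref{comp} gives $N_k^{\Phi_{t_0}}(t_0)\le C_1e^{2R}M_0\le M$, which is excluded.

Now freeze the weight $\Phi=\Phi_{t_1}$. On $[T_0,t_1]$ we have $\cK^\Phi\le2K$ and $N^\Phi\le M':=C_1\cN$. By Lemma \ref{comp} and \eqref{R},
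\[
N_k^\Phi(t_0)\ge\frac{e^{-(1+\delta)\Gamma}}{2C_1}\,\cN>2\vartheta M' .
\]
Let $\tau'=\tau_0/(1+\Phi(k))$. By admissibility,
\[
\Phi_{t_0-\tau'}(k)-\Phi(k)\ge\beta\tau'\Phi_{t_0}(k)\ge\beta\tau_0/2 .
\]
Hence $C_2N_k^\Phi(t_0-\tau')\le C_2e^{-\beta\tau_0/4}M'\le\vartheta M'$. So \eqref{hyp} holds with $M'$, and Proposition \ref{key}(i) gives \eqref{grow}.
\end{proof}

We first use the lower bound on the growth rate.

\begin{proposition}\label{B}
Let $\Psi_t=(1-3\delta)(T-t)|\xi|^{1/2}$ and $M_1=C_1e^{2R}M_0$. There is $T_3<T$ such that $N^{\Psi_t}(t)\le M_1$ for $T_3\le t<T$.
\end{proposition}

\begin{proof}
Take $M=M_1$, $\gamma=\frac12$, $T_2=\max(T_1,T-1/\beta)$ and $r_0=\min(\bar\rho,(1-3\delta)/\beta)$. For $T'\in(T_2,T)$ and $\theta\in[0,1]$, let
\[
\rho(t)=\theta\min\big(r_0e^{-\beta t},\,(1-3\delta)(T'-t)\big).
\]
This function is admissible, and $|\rho'|\le1-3\delta$.

Assume the hypotheses of Lemma \ref{boot}, and suppose that $\cN>M$. From $\Phi_{t_0}(k)>R$ we get $t_1:=t_0+Rk^{-1/2}<T'$. For this $t_1$ we have $\Gamma\le(1-3\delta)R$. Then \eqref{grow} with $\tau=R$ gives
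\[
\cN\ge N_k^{\Phi_{t_1}}(t_1)\ge\frac{e^{\delta R}}{2C_1C_2}\,\cN,
\]
which contradicts \eqref{R}. Thus the bounds $(2M,2K)$ imply the bounds $(M,K)$.

These bounds hold for $\theta=0$. Both suprema are continuous in $\theta$, because the unknowns belong to $\cG^s([T_0,T'])$ and $\gamma_0>\frac12$. So the bounds hold for $\theta=1$. Let $T'\to T$, and choose $T_3\ge T_2$ with $T-T_3\le r_0e^{-\beta T}$.
\end{proof}

We now use the upper bound on the growth rate.

\begin{proposition}\label{C}
There are $\rho_*>0$ and $K$ such that $\cK^\Phi(t)\le K$ for $T_0\le t<T$, for every weight $\Phi=\rho_*|\xi|^\gamma$ with $\frac14+\frac{\gamma_0}2\le\gamma<\gamma_0$.
\end{proposition}

\begin{proof}
Take $M=C_1e^2M_1$, with the corresponding $K,\tau_0,\beta$. Take $T_2=\max(T_3,T-\frac1{2\beta})$, with the corresponding $\bar\rho$. Put
\begin{gather*}
\rho(t)=\rho_0(T-t+\tau_*)^{1+20\delta},\qquad \rho_0=\bar\rho\,(1+T)^{-2},\\
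\tau_*=\min\Big(1,\frac1{2\beta},\rho_0^{1/(30\delta)}\Big).
\end{gather*}
This function is convex, and it is admissible on every $[T_0,T']$. It does not depend on $\gamma$. Note that $2\gamma-1\ge50\delta$.

Assume the hypotheses of Lemma \ref{boot}, suppose that $\cN>M$, and take $(t_0,k)$ as in that lemma. There are two cases.
\smallskip

{\bf Case 1.} $|\rho'(t_0)|k^\gamma\ge(1+4\delta)\sqrt k$. Let $t'=t_0-Rk^{-1/2}$. By \eqref{grow} with $t_1=t_0$ and $\tau=-R$,
\[
N_k^{\Phi_{t_0}}(t')\ge\frac{e^{-(1+\delta)R}}{2C_1C_2}\,\cN .
\]
By convexity, $\Phi_{t'}(k)-\Phi_{t_0}(k)\ge(1+4\delta)R$. Hence Lemma \ref{comp} gives
\[
N_k^{\Phi_{t_0}}(t')\le C_1e^{-(1-\delta)(1+4\delta)R}\cN\le C_1e^{-(1+2\delta)R}\cN .
\]
The two inequalities contradict \eqref{R}.
\smallskip

{\bf Case 2.} $(1+20\delta)\rho_0(T-t_0+\tau_*)^{20\delta}k^{\gamma-1/2}<1+4\delta$. Then $k^{\gamma-1/2}\le\rho_0^{-1}\tau_*^{-20\delta}$. Since $2\gamma-1\ge50\delta$, this gives
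\[
\tau_*\sqrt k\le\rho_0^{-1/(50\delta)}\tau_*^{3/5}\le1 .
\]
Consequently
\[
\Phi_{t_0}(k)\le\frac{1+4\delta}{1+20\delta}(T-t_0+\tau_*)\sqrt k\le(1-10\delta)(T-t_0)\sqrt k+1 .
\]
It follows that $(1+\delta)\Phi_{t_0}(k)-(1-\delta)\Psi_{t_0}(k)\le2$. By Lemma \ref{comp} and Proposition \ref{B},
\[
N_k^{\Phi_{t_0}}(t_0)\le C_1e^2M_1=M,
\]
which is again a contradiction.
\smallskip

Thus the bounds $(2M,2K)$ imply the bounds $(M,K)$. They hold for $T'=T_2$. Both suprema are finite and continuous in $T'<T$, because $\gamma<\gamma_0$. So the bounds hold for all $T'<T$, and we take $\rho_*=\rho_0\tau_*^{1+20\delta}$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{C} and two integrations in $y$, the Fourier coefficients of the solution of \eqref{P2} satisfy
\[
|\hat u(t,\xi,y)|\le Ke^{-y}e^{-\rho_*|\xi|^\gamma}\qquad\text{for }T_0\le t<T .
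\]
The constants do not depend on $\gamma$, so we may let $\gamma\to1/s$. Thus $u\in\cG^s([T_0,T))$. Undoing the changes of variables of Section 2, we find that the original solution satisfies $u-U\in\cG^s([0,T))$. By Lemma \ref{qual}(a), all its derivatives belong to $\cG^s([T/2,T))$. In particular they extend to $t=T$ with the same bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use \cite[Theorem 1.3]{LMY}. It is stated there for the three-dimensional system on a half-space, and its proof applies unchanged on $\T\times\R_+$. It concerns $U=0$ and $1<s\le2$, and data that are Gevrey-$s$ in $x$, have five derivatives in $y$ in polynomially weighted $L^2$ spaces, and satisfy our compatibility conditions. For such data it gives a unique local solution in the same class.

For this solution, $u$, $v$ and $\om$ satisfy unweighted Gevrey bounds. Lemma \ref{qual}(b), with $c_1=u$ and $c_2=v$, gives $u\in\cG^s$. By Lemma \ref{qual}(a), $u$ is a Gevrey-$s$ solution in our sense, and the local theorem can be applied again at any later time.

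Suppose that $T^*<\infty$ and that \eqref{crit} holds with $T=T^*$. By Theorem \ref{main}, $u(T^*)$ satisfies the hypotheses of the local theorem. So the solution extends beyond $T^*$, a contradiction.

Finally, by uniqueness the lifespan is nondecreasing in the index. If the Gevrey-$2$ solution lived longer than $T^*$, then $\pa_xu$ and $v$ would be bounded on $[0,T^*]$, which we have just excluded.
\end{proof}

\section{Note on the assumptions}

We point out where each assumption enters and what is not proved.

The condition $s<2$ gives $\delta>0$. It leaves room between the exponent $1+20\delta$ in Proposition \ref{C} and the exponent $2\gamma$ at which $\tau_*\sqrt k$ can no longer be made small. For data that are only Gevrey-$2$, the linear instability can use up the whole radius, and we do not expect the criterion to hold. Analytic data are covered by every $s>1$, but we do not claim that the radius of analyticity stays positive.

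The single hump is used twice. It excludes degenerate critical points, and it leaves only one growth rate above each point $x$. With several critical curves, the two rates used in Propositions \ref{B} and \ref{C} can be far apart. Whether \eqref{crit} suffices for arbitrary profiles remains open.

The bound on $v$ preserves the exponential tail, on which the choice of $a$ and $b$ depends. For a non-constant outer flow, $v$ grows linearly in $y$, and that case is not treated here.

\end{document}
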